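# Approximate Synthesis for Bounded Environments Is 2EXPSPACE-Complete at Every Error Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unrealizable specification can be relaxed by bounding the environment, and relaxed further by tolerating failure in a fraction of the bounded environments. We show that, when the bound is on the number of states, the second relaxation does not make synthesis easier. For every sufficiently large fixed $k$, it is 2EXPSPACE-hard to distinguish LTL specifications that one implementation satisfies in all $k$-state environments from those that no implementation satisfies in more than a $2^{-k+O(\log k)}$ fraction of them. This gap is optimal up to the $O(\log k)$ term, and the best achievable fraction can be computed exactly in doubly exponential space. Exceeding the small fraction can require implementations of triply exponential size. For deterministic automata, the space and size bounds are one exponential lower. The proof turns a uniformly random finite-state environment into a verifier of computations.

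## 1 Introduction

Reactive synthesis asks for an implementation that meets a temporal specification whatever its environment does. Often there is none, because of environment behaviors that the designer never meant to consider. Ruling these out by explicit assumptions is laborious, and two more generic remedies have been proposed.

The first is to consider only environments with at most $k$ states [10]. The second is to tolerate some failures. Dimitrova, Finkbeiner and Torfah [7] combined bounding with tolerance: they bound the length of the input lassos and ask for an implementation that is correct on a $1-\epsilon$ fraction of them. One of their motives was the high cost of synthesis under bounded environments, which approximation might reduce.

In this paper, we ask whether it does so in the original model, where the bound is on the number of states. Such an environment, unlike a lasso, reacts to the implementation. We count the $k$-state environments in which an implementation is correct, and call the resulting fraction its *rate*.

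For example, consider an arbiter that must decide on a grant $g$ before it sees the current request $r$. It should serve its client infinitely often and eventually stop wasting grants:
$$\varphi=\Box\Diamond(g\wedge r)\ \wedge\ \Diamond\Box(g\rightarrow r).$$
The specification is unrealizable for every bound on the environment, since the client may never request. If requests are independent coin flips, every arbiter succeeds with probability zero. A $k$-state client, however, can be learned. Suppose that its state graph is strongly connected and has a cycle on which some grant is given and none is wasted. The arbiter can try the finitely many clients of this kind as hypotheses, and keep the first that is never refuted. It thereby achieves a positive rate.

There is reason to hope that a good rate is easier to achieve than a perfect one. Worst-case lower bounds rely on a few carefully built environments, and an approximate implementation may give those up. We show that this hope fails. There is a constant $c$ such that the following holds for every sufficiently large fixed $k$, with a single input signal and $\epsilon_k=k^c2^{-k}$.

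- Distinguishing optimal rate $1$ from optimal rate at most $\epsilon_k$ is 2EXPSPACE-hard for LTL and EXPSPACE-hard for deterministic automata (Theorem 2).
- There are LTL specifications with optimal rate $1$ for which every implementation of rate above $\epsilon_k$ has triply exponential size (Theorem 3).
- These bounds are essentially tight. The optimal rate can be computed in the stated space, and is attained within the stated size (Corollary 1). Distinguishing rate $1$ from rate below $2\cdot2^{-k}$ takes only polynomial space (Corollary 2).

Thus the trivial approach, which serves only the environments with constant input, cannot be improved by more than a factor polynomial in $k$ without incurring the full cost of the problem. That cost exceeds the 2EXPTIME of classical synthesis [14], unless 2EXPTIME = 2EXPSPACE.

The difficulty in the proof is that the reduction designs only the specification. The environment is a uniformly random transition table. We use this table as a source of secrets with which the environment checks a computation presented by the implementation.

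Section 2 reviews related work, and Section 3 fixes notation. Section 4 defines the problem and solves it with automata. Section 5 shows how to check long computations with a constant amount of hidden memory. Section 6 carries out this check inside a random environment and derives the lower bounds. Section 7 concludes.

## 2 Related Work

One response to unrealizability is to compute assumptions on the environment, as in [3]. Kupferman, Lustig, Vardi and Yannakakis [10] instead bound its number of states. They give an NP lower bound and an algorithm that is doubly exponential in $k$. Raju, Ehlers and Topcu [15] raise the lower bound to PSPACE, by forcing the environment to display all its states. We use a counting argument of the same kind, based on Moore's identification experiments [12]. Both [10] and [15] require correctness in every bounded environment. Our results include this case, but their point is that hardness persists at every error rate.

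Our notion of approximation is that of [7], with environments counted in place of lassos. It differs from synthesis against fresh randomness, where the optimal probability of an LTL formula is computable in doubly exponential time [6]. Our environment is drawn once and then behaves deterministically. The algorithm in Section 4 runs all candidate environments side by side, an idea used by Hu and De Giacomo for generalized planning [9].

Hardness of approximation is known for stochastic games and partially observable Markov decision processes [4, 11]. There the reduction constructs the probabilistic model, whereas here the distribution is uniform and fixed in advance.

Several of our ingredients come from probabilistic verification. Fingerprints of successive configurations are used in space-bounded interactive proofs [5, 8], and related fingerprints in memory checking [1]. Our hash function follows the small-bias construction of Naor and Naor [13] and uses the isolation argument of Valiant and Vazirani [16]. Test runs that a prover cannot tell from real runs appear in the verification of delegated computation [2]. What we add is a way to run such a verifier on a random machine, most of whose transitions are useless, when the specification cannot remember which transitions work.

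## 3 Preliminaries

*Implementations and Environments.* We use the model of [7]. Let $I$ and $O$ be finite sets of input and output propositions. An implementation $\mathcal T=(T,t_0,\tau,o)$ has a finite state set $T$, transitions $\tau:T\times2^I\to T$ and labels $o:T\to2^O$. An environment $\mathcal E=(S,s_0,\rho,\iota)$ has transitions $\rho:S\times2^O\to S$ and labels $\iota:S\to2^I$. Together they produce the trace $\sigma_0\sigma_1\ldots$ given by
$$\sigma_j=o(t_j)\cup\iota(s_j),\qquad t_{j+1}=\tau(t_j,\iota(s_j)),\qquad s_{j+1}=\rho(s_j,o(t_{j+1})).$$
We write $\mathcal T\models_{\mathcal E}\varphi$ if this trace satisfies $\varphi$. At step $j\ge1$, the implementation *plays* the letter $o(t_j)$ and receives the *answer* $\iota(s_j)$. The *action* of a letter $y\in2^O$ is the map $s\mapsto\rho(s,y)$.

*Specifications.* A specification is an LTL formula, with the usual operators $\bigcirc,\mathcal U,\Diamond,\Box$, or a deterministic parity automaton whose transition table lists all letters of $2^{I\cup O}$. Its size $|\varphi|$ includes the number of propositions. A *reachability automaton* is a deterministic automaton that accepts by entering an accepting sink.

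Every LTL formula has an equivalent nondeterministic Büchi automaton whose states have $O(|\varphi|)$ bits, and whose initial states, accepting states and transitions can be recognized in polynomial space [17]. A parity automaton has an equivalent nondeterministic Büchi automaton of polynomial size.

## 4 Synthesis of Approximate Implementations

We begin with the definition of the problem and then give an algorithm for it.

### 4.1 Approximate implementations for bounded environments

Let $\mathbb E_k$ be the set of environments with states $\{1,\dots,k\}$ and initial state $1$. Every environment with at most $k$ states behaves like a member of $\mathbb E_k$, and
$$|\mathbb E_k|=\big(2^{|I|}\cdot k^{2^{|O|}}\big)^k.$$
In a uniformly random member of $\mathbb E_k$, all labels and transitions are independent and uniform.

**Definition 1 (Rate).** The rate of $\mathcal T$ and the optimal rate of $\varphi$ are
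$$\mathrm{rate}_k(\mathcal T,\varphi)=\frac{|\{\mathcal E\in\mathbb E_k\mid\mathcal T\models_{\mathcal E}\varphi\}|}{|\mathbb E_k|},\qquad \mathrm{opt}_k(\varphi)=\max_{\mathcal T}\ \mathrm{rate}_k(\mathcal T,\varphi).$$
We call $\mathcal T$ an *$\epsilon$-$k$-approximation* of $\varphi$ if its rate is at least $1-\epsilon$.

**Problem definition: Approximate synthesis for bounded environments.** Given $\varphi$, $k$ and a rational error rate $\epsilon$, decide whether $\varphi$ has an $\epsilon$-$k$-approximation, and if so construct one.

### 4.2 Automata-theoretic synthesis

**Theorem 1.** *Let $\mathbb F$ be a set of $N$ environments with at most $k$ states each. Given access to their labels and transitions, one can decide in space polynomial in $N$, $\log k$ and $|\varphi|$ whether one implementation satisfies $\varphi$ in all of them. If so, there is such an implementation of size exponential in the same polynomial.*

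*Idea & Construction.* We guess one trace per environment. The traces come from a single implementation if their outputs agree for as long as their earlier inputs agree.

Let $\mathcal B$ be a Büchi automaton for $\varphi$, with transition function $\Delta$. We define a graph. A vertex consists of an equivalence $\sim$ on $\mathbb F$ and, for each $\mathcal E\in\mathbb F$, an output $o_{\mathcal E}$, a state $s_{\mathcal E}$ of $\mathcal E$ and a state $b_{\mathcal E}$ of $\mathcal B$. Equivalent environments must have equal outputs. In an initial vertex, all environments are equivalent and all states are initial. There is an edge to the primed vertex if

- $b'_{\mathcal E}\in\Delta(b_{\mathcal E},\,o_{\mathcal E}\cup\iota_{\mathcal E}(s_{\mathcal E}))$ and $s'_{\mathcal E}=\rho_{\mathcal E}(s_{\mathcal E},o'_{\mathcal E})$ for every $\mathcal E$;
- $\mathcal E\sim'\mathcal F$ holds exactly when $\mathcal E\sim\mathcal F$ and $\iota_{\mathcal E}(s_{\mathcal E})=\iota_{\mathcal F}(s_{\mathcal F})$.

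An infinite path from an initial vertex is *accepting* if each $b_{\mathcal E}$ is accepting infinitely often.

*Proof.* If an implementation is correct in all members of $\mathbb F$, its traces and their accepting runs form an accepting path.

Conversely, if there is an accepting path, there is an accepting lasso whose length is at most $N+1$ times the number of vertices. Define an implementation with states $(j,C)$, where $j$ is a position of the lasso and $C$ is an equivalence class at that position. Its output is the common output of $C$. On input $i$ it moves to the next position and to the class $\{\mathcal E\in C\mid\iota_{\mathcal E}(s_{\mathcal E})=i\}$. If this set is empty, it moves arbitrarily. In each $\mathcal E\in\mathbb F$, this implementation produces the trace recorded in the lasso, which $\mathcal B$ accepts.

A vertex has polynomially many bits. Hence the lasso can be guessed in polynomial space, and Savitch's theorem makes the procedure deterministic. ∎

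The first direction of the proof also applies to strategies with infinite memory, so these do not improve the optimal rate. Neither do randomized strategies, whose success probabilities are averages of rates. Applying the theorem to every subset of $\mathbb E_k$ gives the following bounds.

**Corollary 1.** *For LTL and binary $k$, the value $\mathrm{opt}_k(\varphi)$ is computable in doubly exponential space and is attained by an implementation of triply exponential size. For deterministic parity automata and unary $k$, exponential space and doubly exponential size suffice.*

**Corollary 2.** *Let $|I|=1$. Polynomial space suffices to distinguish $\mathrm{opt}_k(\varphi)=1$ from $\mathrm{opt}_k(\varphi)<2^{1-k}$. In the first case, some implementation of size exponential in a polynomial of $|\varphi|$ has rate at least $2^{1-k}$.*

*Proof.* Apply Theorem 1 to the two one-state environments. If $\mathrm{opt}_k(\varphi)=1$, some implementation is correct in both. Any such implementation is correct in every environment whose labels are all equal, and these form a $2^{1-k}$ fraction of $\mathbb E_k$. ∎

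## 5 Checking Computations with Constant Memory

This section constructs the verifier that we later place inside the environment. It has nine bits of memory and access to a table of random bits.

Let $M$ be a deterministic Turing machine, started on an empty tape in a non-accepting state. We encode a tape cell, together with the control state if the head is there, by a block of $O(\log|M|)$ bits whose length is a power of two. Call $(M,m)$ *positive* if $M$ accepts without leaving the cells that fit into $2^m$ bits. Positivity is EXPSPACE-hard when $m$ is given in unary. It is 2EXPSPACE-hard when $m=2^n$ and $n$ is given in unary.

Deterministic finite automata of size polynomial in $|M|$ can check that a string encodes the initial configuration, that it encodes an accepting configuration, and that one string encodes the successor of a configuration read in parallel.

Let $Z=\{0,1\}^9$. We use a set $\mathcal N$ of $O(m^2)$ *names*, each with $q$ *variants*, where $q$ is a power of two. A *seed* is a name together with a variant. A *valuation* $r$ assigns a bit to each seed. The variants are needed in Section 6, where only some of them will work.

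An *instruction* is a pair $(y,f)$ of a seed $y$ and a partial function $f:Z\times\{0,1\}\to Z$. It replaces the memory content $z$ by $f(z,r(y))$, and *aborts* if this value is undefined. A *program* is a finite sequence of instructions, run from a fixed content $z_{\mathrm{init}}$.

Programs will be generated by a deterministic transducer that reads bits. In each step it reads a bit, emits an instruction, makes an internal move, or halts with success or failure. A *script* is a bit string on which it halts with success.

**Lemma 1.** *There is such a transducer with $O(\log m+\log q+\log|M|)$ bits of memory, whose steps are computed by a circuit constructible in time polynomial in $\log m$, $\log q$ and $|M|$. Certain scripts are called faithful, and the following hold.*

1. *If $(M,m)$ is positive, then for every choice of one variant per name, there is a faithful script whose program uses only these variants and aborts under no valuation.*
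2. *If a faithful script exists, then $(M,m)$ is positive, and the script has at least as many bits as $M$ takes steps.*
3. *The program of any other script aborts under at least $1/16$ of the valuations.*

*Idea & Construction.* A script presents the computation bit by bit and repeats the address of each bit several times. The transducer checks what it can see locally. The program checks that repeated data agree.

A script consists of *sweeps*, a sweep consists of *rounds*, and a round consists of $m+2$ *passes*.

- A pass supplies an address $x\in\{0,1\}^m$, least significant bit first. In the very first pass of the script, $x$ must be zero. The transducer computes a second address $x'$ on the fly. In the last pass of a round $x'=x+1\bmod2^m$, and otherwise $x'=x$.
- A round supplies two bits $b$ and $b'$.
- A sweep ends with the first of its rounds whose last pass has $x=1^m$. The bits $b$ and $b'$ of sweep $t$ form strings $w_t$ and $w'_t$.

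The transducer runs the automaton for successors on $(w_t,w'_t)$, and in the first sweep the automaton for the initial configuration on $w_0$. It fails if one of these checks fails. It halts with success at the end of a sweep in which $w'_t$ is accepting.

The names are $A_i$ for $1\le i\le m$, and the *hash names* $H_{\ell,i}$ and $S_\ell$ for $1\le\ell\le m+2$ and $0\le i\le m$. Pass $\ell$ of a round reads each $A_i$, each $H_{\ell,i}$, and finally $S_\ell$, exactly once. The script chooses the variant at every read. In the formulas below, a name stands for the bit that was read, and arithmetic is modulo 2.

Pass $\ell$ computes $L_\ell=H_{\ell,0}+\sum_iH_{\ell,i}x_i$, and the round computes
$$G=\sum_{\ell=1}^{m+2}S_\ell\prod_{j\le\ell}(1+L_j).$$
Three memory bits hold the partial values of $L_\ell$, the product, and $G$.

The remaining six bits perform three *comparisons*. A comparison runs over a sequence of stages. Stage $j$ computes two sums $\alpha_j$ and $\alpha'_j$, and the program aborts at the end of a stage $j>1$ if $\alpha_j\ne\alpha'_{j-1}$. Two bits suffice for this: one starts the stage holding $\alpha'_{j-1}$ and accumulates $\alpha_j$, while the other accumulates $\alpha'_j$.

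| Stages | $\alpha$ | $\alpha'$ |
|---|---|---|
| all passes | $\sum_i x_iA_i$ | $\sum_i x'_iA_i$ |
| all rounds | sum of the bits read for all hash names | the same sum |
| all sweeps | sum of $b\,G$ over the rounds | sum of $b'G$ over the rounds |

Updates that need no seed are merged into the function $f$ of the preceding instruction. The transducer stores the counters $i$ and $\ell$, one variant, the states of the three automata, and constantly many further bits.

A script is *faithful* if it satisfies the following conditions.

- (F1) The address $x$ of every pass after the first equals the address $x'$ of the preceding pass.
- (F2) All rounds use the same variants of the hash names.
- (F3) We have $w_{t+1}=w'_t$ for all consecutive sweeps.

*Proof.* Under (F1), every sweep runs through the addresses $0,\dots,2^m-1$ in order, with one round per address. If (F2) holds as well, then for each valuation, $G$ is a fixed function $G(x)$ of the address. If (F3) also holds, then by induction $w_t$ is the $t$-th configuration of $M$. This proves (2). Presenting the true computation with fixed variants makes all comparisons succeed, which proves (1).

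For (3), choose the valuation uniformly. It suffices to find one comparison that fails with probability at least $1/16$, since the program then aborts there or earlier.

If (F1) fails, two consecutive passes disagree on some address bit $i$. In the corresponding comparison, a seed with name $A_i$ contributes to exactly one side. The difference is therefore a nonzero linear form in the seeds, and it equals $1$ with probability $1/2$. If (F2) fails, two consecutive rounds use different sets of seeds for the hash names. Their comparison again fails with probability $1/2$.

Suppose that only (F3) fails, and let $D\neq\emptyset$ be the set of addresses at which $w'_t$ and $w_{t+1}$ differ. Their comparison fails exactly when $\sum_{x\in D}G(x)=1$. Choose $\ell\le m+2$ such that $\lambda=|D|2^{-\ell}$ lies in $[1/4,1/2)$. Say that $x$ *survives* if $L_1(x)=\dots=L_\ell(x)=0$.

The $L_j$ are independent uniform affine functions. Thus each address survives with probability $2^{-\ell}$, and these events are pairwise independent. Exactly one member of $D$ survives with probability at least
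$$|D|\,2^{-\ell}-|D|(|D|-1)\,2^{-2\ell}\ \ge\ \lambda-\lambda^2\ \ge\ 3/16.$$
In that event, $S_\ell$ has coefficient $1$ in $\sum_{x\in D}G(x)$. Since $S_\ell$ is independent of all other seeds, the comparison fails with probability at least $3/32$. ∎

## 6 Hardness of Approximate Synthesis

Throughout this section $I=\{a\}$. We call a state or an answer an *alarm* if it contains $a$, and *quiet* otherwise.

**Theorem 2.** *There are constants $c$ and $k_0$ such that, for every fixed $k\ge k_0$ and $\epsilon_k=k^c2^{-k}$, distinguishing*
$$\mathrm{opt}_k(\varphi)=1\qquad\text{from}\qquad\mathrm{opt}_k(\varphi)\le\epsilon_k$$
*is 2EXPSPACE-hard for LTL formulas and EXPSPACE-hard for reachability automata, under polynomial-time reductions.*

*Idea & Construction.* The specification describes a *referee*, a reachability automaton that tells the implementation what to play. The referee *demands* a letter by rejecting if another one is played. It ignores position $0$ of the trace.

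We keep the memory of Section 5 in quiet states of the environment, where the implementation cannot see it. Seeds are letters whose actions contain a hidden bit. Most letters of a random environment are unsuitable for this, so the referee first has them screened, in a way that does not reveal the bits. It cannot remember the results, and the implementation could later play an unsuitable letter to corrupt the memory. We prevent this with one further secret, which decides whether the environment runs the program or tests the letters used in it.

We define the sets
$$Y=Z\,\uplus\,(Z\times\{0,1\}),\qquad W=\{\mathsf{work}\}\,\uplus\,(Z\times\{0,1\}).$$
The elements of $W$ are called *modes*. We identify $W$ with a cyclic group, and note that $|W|\le|Y|$. Put $c_0=|Y|+|Y\times W|$ and $c=c_0+1$. Choose $k_0>c_0$ such that $\epsilon_k<1$ for all $k\ge k_0$, and fix such a $k$. From now on, constants may depend on $k$.

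### 6.1 Identifying tools

Reserve a constant-size set $\Theta$ of output letters, called *tools*. An environment is *versatile* if it has at least $c_0$ quiet states and at least one alarm state, and every map from states to states is the action of at least five tools.

The action of each tool is a uniformly random map. We can therefore choose $\Theta$ so large that the condition on tools fails with probability at most $2^{-k}$. There are fewer than $c_0$ quiet states with probability at most $k^{c_0}2^{-k}$, and there is no alarm state with probability $2^{-k}$. Hence
$$\Pr[\mathcal E\text{ is not versatile}]\le(k^{c_0}+2)\,2^{-k}.\tag{1}$$

**Lemma 2.** *There is a word $u\in\Theta^*$, depending only on $k$, such that the answers to $u$ determine whether $\mathcal E\in\mathbb E_k$ is versatile. If it is, they also determine its labels and tool actions up to renaming of states.*

*Proof.* Consider the finitely many pairs of a $k$-state machine over $\Theta$ and a start state. Call two states, possibly of different machines, *equivalent* if they give the same answers to all words.

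Start with the empty word $u$. Suppose that two pairs give the same answers to $u$ but end in inequivalent states. Append a word that distinguishes these states. This strictly refines the partition of the pairs by their answers, so the process terminates. Afterwards, equal answers to $u$ imply equivalent final states.

In a versatile machine, every state is reachable from every state by a tool. Its $k$ states are pairwise inequivalent, because a tool can send one of two given states to an alarm state and the other to a quiet state.

Let a $k$-state machine have a state equivalent to a state of a versatile machine. By reachability, it has an equivalent for each of the $k$ states of that machine. Equivalence is therefore a bijection between the two state sets, and it preserves transitions. It preserves labels too, since these are the answers given on entering the states. So the machines are isomorphic, and the lemma follows. ∎

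The referee begins by demanding $u$. It accepts if the environment is not versatile. Otherwise, using a constant-size table, it identifies $Y\uplus(Y\times W)$ with a set of quiet states and selects an alarm state $\bot$. These choices depend only on the labels and the tool actions.

Of the tools that act as the identity, two are set aside as *hints* and two as *fillers*. Hints let the implementation pass bits to the referee. Fillers may be played at any time from now on, and the referee skips them. Both kinds leave the state unchanged and repeat the previous answer.

Among the remaining tools, we write $[s]$ for one that sends all states to $s$. For a partial map $f$, we write $[f]$ for one that acts as $f$ on its domain and sends all other states to $\bot$.

### 6.2 Screening letters without revealing their values

Let $(X,V)$ be either $(Z,\{0,1\})$ or $(Y,W)$, with $V$ regarded as a cyclic group. In both cases, $X$ and $X\times V$ are sets of quiet states.

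**Definition 2 (Loader).** A letter is an *$(X,V)$-loader with value $v$* if it sends every $s\in X$ to $(s,v)$.

Fix distinct states $e_v\in X$ for $v\in V$. For $s\in X$ and $\beta\in V$, define partial maps by
$$g_{s,\beta}(s,v)=e_{v+\beta},\qquad h_\beta(e_{v+\beta},v)=e_0\qquad(v\in V).$$
They are undefined elsewhere. The *experiment* $(s,\beta)$ on a letter $y$ is the word
$$[s]\ \ y\ \ [g_{s,\beta}]\ \ y\ \ [h_\beta].$$

**Lemma 3.** *A letter is an $(X,V)$-loader if and only if all answers in all experiments on it are quiet.*

*Proof.* A loader with value $v$ leads through the quiet states $s$, $(s,v)$, $e_{v+\beta}$, $(e_{v+\beta},v)$ and $e_0$.

Conversely, suppose that all answers are quiet. The answer to $[g_{s,\beta}]$ shows that $y$ sends each $s\in X$ to $(s,v_s)$ for some $v_s\in V$. Take $\beta=-v_s$. The second occurrence of $y$ is then played in state $e_0$ and leads to $(e_0,v_{e_0})$. This state lies in the domain of $h_\beta$ only if $v_{e_0}+\beta=0$. Thus $v_s=v_{e_0}$ for every $s$. ∎

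In particular, the answers to the experiments on a loader do not depend on its value.

### 6.3 The referee

Let $\delta=1/(16|W|)$ and $d=\lceil k/\delta\rceil$. Let $q$ be the least power of two with
$$d\,(|\mathcal N|+1)\,(1-k^{-k})^q\le2^{-k},\tag{2}$$
so that $q=O(\log m)$. After the word $u$, the referee conducts $d$ *trials*. Each trial has its own letters: $q$ *key letters*, and one letter for each seed of Section 5. Encoding these in binary fields takes $|O|=O(\log m)$ propositions. A trial has two phases.

*Screening.* The referee demands all $(Y,W)$-experiments on each key letter, and all $(Z,\{0,1\})$-experiments on each seed letter. From now on, "loader" refers to the type for which a letter is screened. The referee accepts if no key letter is a loader, or if some name has no variant that is a loader. Otherwise it remembers the first key letter $\kappa$ that is a loader. The value of $\kappa$ is the mode of the trial.

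*Execution.* The referee demands $[z_{\mathrm{init}}]$ and runs the transducer of Lemma 1. For each transducer step it demands a hint, which supplies the next script bit if one is needed. It rejects if the transducer fails or if any answer in this phase is an alarm. The execution is *completed* when the transducer halts with success. After $d$ completed executions, the referee accepts.

It remains to say how an instruction is played. For a family $F=(F_\mu)_{\mu\in W}$ of partial maps on $Y$, let
$$K(F)=[\mathrm{id}_Y]\ \ \kappa\ \ [(s,\mu)\mapsto F_\mu(s)].$$
In mode $\mu$, this word quietly takes $s$ to $F_\mu(s)$ if that value is defined. Otherwise it raises an alarm. For an instruction $(y,f)$, the referee demands
$$K(F^1)\ \ y\ \ K(F^2)\ \ y\ \ K(F^3),\tag{3}$$
with the following maps, where $g$ and $h$ are those for $(Z,\{0,1\})$.

| Mode | $F^1_\mu$ | $F^2_\mu$ | $F^3_\mu$ |
|---|---|---|---|
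| $\mathsf{work}$ | identity on $Z$ | $(z,b)\mapsto z$ | $f$ |
| $(z,\beta)$ | constant $z$ on $Y$ | $g_{z,\beta}$ | $h_\beta$ |

The word (3) does not depend on the mode, but its effect does.

- In mode $\mathsf{work}$, if $y$ is a loader, the word carries out the instruction, with the value of $y$ as $r(y)$. It raises an alarm exactly when the instruction aborts.
- In mode $(z,\beta)$, started in a state of $Y$, it carries out the experiment $(z,\beta)$ on $y$. It raises an alarm exactly when that experiment does, and otherwise ends in $Z$.

**Lemma 4.**

1. *If $(M,m)$ is positive, the referee accepts some implementation in every $\mathcal E\in\mathbb E_k$.*
2. *For every implementation and uniformly random $\mathcal E\in\mathbb E_k$, the probability that the referee accepts although no execution is completed with a faithful script is at most $\epsilon_k$.*

*Proof.* For (1), the implementation plays what the referee demands. If the referee does not accept early, the implementation learns during screening a variant of each name that is a loader. It then supplies the script of Lemma 1(1) for these variants. In mode $\mathsf{work}$ the program does not abort. In every other mode all answers are quiet by Lemma 3. The referee thus accepts within a bounded number of steps, so finitely many states suffice.

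For (2), fix an implementation. The referee can accept in three ways.

First, the environment may not be versatile. This probability is bounded by (1).

Second, a screening may find no loader among the key letters or among the variants of some name. Given the labels and tool actions, each such letter is a loader with probability at least $k^{-k}$, independently of the others. By (2), this case has probability at most $2^{-k}$.

Third, all $d$ executions may be completed. We bound the probability that they are all completed with unfaithful scripts. Consider trial $j$, and condition on the following data:

- the labels, the tool actions, and the actions of all letters of earlier trials;
- which letters of trial $j$ are loaders;
- all transitions on letters of trial $j$, except those of each loader from the states of its set $X$.

These data determine the outcome of the earlier trials. The values of the loaders of trial $j$ remain independent and uniform. By Lemma 3, the data also determine all answers during the screening of trial $j$. Consequently they determine whether its execution starts, the letter $\kappa$, and the state of the implementation at that moment.

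In a completed execution all answers are quiet, including those to fillers. The implementation must therefore play the word that it produces from this state on constantly quiet answers. *This word is fixed by the conditioning and does not depend on the values of the loaders.* If it does not complete the execution with an unfaithful script, there is nothing to bound. Otherwise there are two cases.

- The program uses a seed letter $y$ that is not a loader. By Lemma 3, some experiment $(z,\beta)$ on $y$ raises an alarm. With probability $1/|W|$ the mode is $(z,\beta)$. An alarm then occurs no later than the end of the first instruction that uses $y$.
- The program uses only loaders. With probability $1/|W|$ the mode is $\mathsf{work}$. Independently, the values of the seeds used are uniform. By Lemma 1(3), an alarm occurs with probability at least $1/(16|W|)$.

In both cases, the conditional probability of completing the execution is at most $1-\delta$. Hence all $d$ executions are completed with unfaithful scripts with probability at most $(1-\delta)^d\le2^{-k}$.

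The three bounds add up to $(k^{c_0}+4)2^{-k}\le\epsilon_k$. ∎

### 6.4 Encoding the referee

*Proof of Theorem 2.* By Lemmas 1 and 4, the language of the referee has optimal rate $1$ if $(M,m)$ is positive, and at most $\epsilon_k$ otherwise.

The referee stores the state of the transducer, its position in the screening, the key letter $\kappa$, and constantly many further bits. This amounts to $O(\log m+\log|M|)$ bits, and the alphabet has size polynomial in $m$. For unary $m$, we can therefore write down its transition table in polynomial time. This proves the claim for reachability automata.

For LTL, let $m=2^n$. The transition function of the referee is computed by a circuit of size polynomial in $n$ and $|M|$. We use the fillers to make the implementation spell out the work of this circuit.

The formula requires that $u$ is played from position $1$ on. For each of the constantly many answer sequences that indicate a versatile environment, it requires a formula $\psi$ to hold directly after $u$. This formula uses the fillers belonging to that answer sequence.

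The formula $\psi$ divides the trace into blocks of a fixed polynomial length. A block consists of one letter that is not a filler, followed by fillers read as bits. These bits give the old state of the referee, and the values of all gates when the circuit is applied to that state, the first letter of the block, and its answer. The gate values include the new state. We use the following formulas, evaluated at the start of a block:

- $\mathit{ok}$: the block has this form and its gate values are correct;
- $\mathit{link}$: another block starts directly afterwards, with a non-filler letter, and its old state is the new state of this block;
- $\mathit{init}$: the current letter is not a filler, and the old state is the referee's state after $u$;
- $\mathit{acc}$: the new state is accepting.

Each is a Boolean combination, of polynomial size, of propositions at polynomially bounded offsets. Let $\mathit{fill}$ say that the current letter is a filler, and put
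$$\psi=\mathit{init}\ \wedge\ \big((\mathit{fill}\vee(\mathit{ok}\wedge\mathit{link}))\ \mathcal U\ (\mathit{ok}\wedge\mathit{acc})\big).$$

By induction over the blocks, the states spelled out are the true states of the referee. Thus the referee accepts every trace that satisfies the formula, and the bound $\epsilon_k$ carries over. Conversely, the implementation of Lemma 4(1) can simulate the referee and insert the required fillers. These do not change the state of the environment, so its rate remains $1$. ∎

**Corollary 3.** *For every rational $\epsilon\in[0,1)$ and every sufficiently large fixed $k$, deciding whether an $\epsilon$-$k$-approximation exists is 2EXPSPACE-complete for LTL and EXPSPACE-complete for deterministic parity automata. For any given constant factor, or any given additive error below $1/2$, estimating $\mathrm{opt}_k$ to this accuracy is equally hard for all sufficiently large fixed $k$.*

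*Proof.* Combine Corollary 1 with Theorem 2, using that $\epsilon_k$ tends to $0$. ∎

### 6.5 The size of approximate implementations

The same construction shows that tolerating failures does not guarantee smaller implementations either.

**Theorem 3.** *For every fixed $k\ge k_0$, there are LTL formulas $\varphi_n$ of size polynomial in $n$ with $\mathrm{opt}_k(\varphi_n)=1$ such that, for large $n$, every implementation of rate above $\epsilon_k$ has at least $2^{2^{2^n}}$ states. For reachability automata the same holds with $2^{2^n}$ states.*

*Proof.* For LTL let $B=2^{2^n}$ and $m=2^{n+1}$. For automata let $B=2^n$ and $m=2n$. Take a machine $M$ of size polynomial in $n$ that marks off $2B$ cells, counts through all binary strings on them, and accepts, using $O(B)$ cells in total. For large $n$, the pair $(M,m)$ is positive and $M$ takes at least $2^{2B}$ steps. Let $\varphi_n$ be the specification from the proof of Theorem 2.

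Let $\mathcal T$ have rate above $\epsilon_k$. By Lemma 4(2), in some environment it completes an execution with a faithful script. By Lemma 1(2), this execution lasts at least $2^{2B}$ steps.

All its answers are quiet. During the execution, the pair consisting of the states of $\mathcal T$ and of the referee therefore determines the next such pair. No pair can repeat, since the execution would then never be completed. For large $n$ the referee has at most $2^B$ states, so $\mathcal T$ has at least $2^B$ states. ∎

## 7 Conclusion

We have determined the complexity of approximate synthesis for environments with a bounded number of states. The problem is 2EXPSPACE-complete for LTL and EXPSPACE-complete for deterministic automata at every error rate below one, already for a fixed bound and a single input signal. Hardness does not depend on exceptional environments: all but a $2^{-k+O(\log k)}$ fraction of the $k$-state environments can be made to check a computation. Corollary 2 shows that this exceptional fraction is nearly as small as possible.

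Our constants are large, with $c_0$ about $1.6\cdot10^6$, and we have not tried to reduce them. The construction also needs a growing number of output signals. For fixed $k$ this is unavoidable, since with a fixed set of signals there are only constantly many environments and Theorem 1 gives polynomial space. We leave open the complexity of approximation when the signals are fixed and $k$ grows.
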